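\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[Jets of the nilpotent cone by elementary means]
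{Jets of the nilpotent cone of $\mathfrak{gl}_n$ and pushforwards under
the Chevalley map, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof that, in any characteristic, the $m$-th jet
scheme of the cone of nilpotent $n\times n$ matrices has dimension
$(m+1)(n^2-n)$. This is the sharp form of a theorem of Aizenbud,
Gourevitch, Kazhdan and Sayag. The proof degenerates the jet scheme to a
finite union of linear subspaces.

By a separate short argument we show that, over any non-Archimedean local
field, the characteristic polynomial map takes smooth compactly supported
measures to measures of bounded density. This recovers the analytic
results of the same authors without their hypotheses on the
characteristic or on resolution of singularities, and confirms a
conjecture of theirs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
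\tableofcontents

\section{Introduction}

\subsection{Results on jet schemes}
Let $K$ be an arbitrary field and let $n\ge1$.

\begin{notation}
We write
\begin{itemize}
\item $\g$ for the affine space of $n\times n$ matrices, and
  $\fc\cong\A^n$ for that of monic polynomials of degree $n$;
\item $p:\g\to\fc$ for the Chevalley map,
  $p(A)=\det(x-A)=x^n+\sum_{k=1}^n c_k(A)x^{n-k}$;
\item $\bN:=p^{-1}(x^n)$ for the nilpotent cone;
\item $\g_i:=\g\times_\fc\dots\times_\fc\g$ for the fiber product with
  $i$ factors;
\item $\J_m$ for the $m$-th jet scheme functor, so that
  $\J_m(\bX)(K)=\bX(K[t]/t^{m+1})$.
\end{itemize}
\end{notation}

The main theorem of Aizenbud, Gourevitch, Kazhdan and Sayag
\cite[Theorem A]{AGKS} states that, over a finite field,
$\dim\J_m(\bN)<m\dim\bN+C_0$ with $C_0$ independent of $m$. We give a
short proof of the following more precise statement.

\begin{introtheorem}[\S\ref{sec:jets}]\label{thm:jets}
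For every $m\ge0$, every fiber of $\J_m(p):\J_m(\g)\to\J_m(\fc)$ is
non-empty and of pure dimension $(m+1)(n^2-n)$. In particular,
\[
\dim\J_m(\bN)=(m+1)\dim\bN .
\]
\end{introtheorem}

\begin{introcor}[\S\ref{sec:jets}]\label{cor:jets}
If $\bX$ is a fiber of $p$, or one of the schemes $\g_i$, then
$\dim\J_m(\bX)=(m+1)\dim\bX$ for every $m\ge0$.
\end{introcor}

Thus Theorems A, B and C of \cite{AGKS} hold over every field, with the
constants $C_0=C=n^2-n+1$ and $C_i=\dim\g_i+1$.

\subsection{Results on measures}
Let $F$ be a non-Archimedean local field of any characteristic, with ring
of integers $O$ and residue field of size $q$. Let $\mu^\g$ be the Haar
probability measure on $\g(O)$, and let $\mu^\fc$ be the Haar measure on
$\fc(F)$ that gives $\fc(O)$ volume $1$.

\begin{introtheorem}[\S\ref{sec:bounded}]\label{thm:bounded}
There is a constant $M_n$, depending only on $n$, such that
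\[
p_*(\mu^\g)\le\Big(1+\frac{M_n}{q}\Big)\mu^\fc .
\]
Consequently, if $\mu$ is any smooth compactly supported measure on
$\g(F)$, then $p_*(\mu)$ has a bounded, compactly supported density with
respect to $\mu^\fc$.
\end{introtheorem}

This contains the two remaining main results of \cite{AGKS}: their
Theorem D, which gives $L^r$ bounds assuming a resolution of
singularities, and their Theorem E, which gives boundedness assuming
$\chara F>n/2$. In their terminology it says that $p$ is an-FRS in every
characteristic, as conjectured in \cite[\S1.3.1]{AGKS}. Since the bound
tends to $1$ as $q$ grows, we also obtain:

\begin{introcor}[\S\ref{sec:bounded}]\label{cor:irr}
If $\chara K>0$, then $\J_m(\bN)$ is geometrically irreducible for every
$m\ge0$.
\end{introcor}

\subsection{Background and related results}

\subsubsection{Jet schemes}
In characteristic zero, the dimension and the irreducibility of
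$\J_m(\bN)$ are due to Eisenbud and Frenkel \cite[Appendix]{Mu}. In
characteristic larger than $n$, the dimension was found by Bouthier,
Kazhdan and Varshavsky \cite{BKV}.

The proof in \cite{AGKS}, which covers all positive characteristics, is
analytic. It bounds the averages of $p_*(\mu^\g)$ near the origin by
induction over nilpotent orbits, using transversal slices. The bounds are
made uniform in the residue field by the theory developed in
\cite{AGKS0}, and are then converted into dimension bounds by the
Lang--Weil estimates and semi-continuity.

More recently, Jeffries, Pandey and Singh \cite{JPS} proved that $\bN$ is
$F$-regular. They observe that, for a suitable monomial order, the
leading monomial of $c_k$ is the product of the entries on the $k$-th
antidiagonal. Our Lemma~\ref{lem:anti} is this observation, expressed
with weights. From their theorem one can assemble another proof of the
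formula for $\dim\J_m(\bN)$, using Fedder's criterion \cite{Fed}, the
passage from $F$-purity to log canonicity \cite{HW}, and Zhu's formula
for log canonical thresholds in terms of jets \cite{Zhu}. Our point is
that none of these theories is needed, because the antidiagonal
degeneration can be applied to the jet equations themselves.

Degeneration by weights is a standard tool. It is used for FRS maps in
\cite{AA}, and for jets of word maps in \cite{GH}. In \cite[\S5]{AGKS} it
is used, with different weights, to show that $p$ is flat.

\subsubsection{Measures}
In characteristic zero, boundedness of the density is essentially
Harish-Chandra's bound on orbital integrals \cite[Theorem 13]{HC}. In
positive characteristic, the closest work is that of Aizenbud, Avni,
Gourevitch, Kazhdan and Sayag \cite{AAGKS}, who proved unconditionally
that the density lies in $L^r$ for all finite $r$. They use the fact that
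$p$ is affine in the last column, and they resolve the zero locus of the
corresponding Jacobian by a variety of Hessenberg flags.

Both ideas appear in \S\ref{sec:density}. However, we replace the
resolution and the computation of its Jacobian by a row reduction,
modeled on the tridiagonalization of Gaussian random matrices
\cite{Tro,DE}. The step that leads from $L^r$ to $L^\infty$ is
Lemma~\ref{lem:CH}, which to our knowledge is new.

\subsection{Ideas of the proofs}

\subsubsection{Theorem \ref{thm:jets}}
Give the entry $a_{ij}$ the weight $n^2+1-ij$. Up to sign, the heaviest
terms of $c_1,c_2,c_3,\dots$ are then
\[
a_{11},\qquad a_{12}a_{21},\qquad a_{13}a_{22}a_{31},\qquad\dots
\]
Replacing equations by their heaviest terms cannot lower the dimension of
the solution set. A product vanishes in $K[t]/t^{m+1}$ exactly when the
orders of its factors add up to at least $m+1$, which is a condition of
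codimension $m+1$. The $n$ products above have no variable in common, so
the codimensions add.

\subsubsection{Theorem \ref{thm:bounded}}
Conjugate a random matrix to Hessenberg form, and let $v_1,\dots,v_{n-1}$
be the valuations of its subdiagonal entries. A given $v$ occurs with
probability about $q^{-\sum kv_k}$, and the Jacobian of $p$ in the last
column has absolute value $q^{-\sum kv_k}$. These two factors cancel. So
the density at $f$ is at most the sum over $v$ of the probability that
some last column produces the polynomial $f$. By the Cayley--Hamilton
theorem, this probability decays exponentially in $\max_k v_k$.

\subsection{Structure of the paper}
Conventions and two classical theorems are collected in
\S\ref{sec:prel}. Theorem~\ref{thm:jets} and Corollary~\ref{cor:jets} are
proved in \S\ref{sec:jets}, which uses nothing from the later sections.
In \S\ref{sec:density} we derive a formula for the density of
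$p_*(\mu^\g)$. In \S\ref{sec:bounded} we estimate it, and obtain
Theorem~\ref{thm:bounded} and Corollary~\ref{cor:irr}.

\section{Conventions and preliminaries}\label{sec:prel}

Fibers and fiber products are taken in the category of schemes. The
functor $\J_m$ commutes with them, as is clear from its functor of
points. We write $V(g_1,\dots,g_s)$ for the common zero locus of
$g_1,\dots,g_s$.

We fix a uniformizer $\varpi$ of $F$, and denote by $\val$ the valuation
on $\bar F$ with $\val(\varpi)=1$. A set of integral matrices that is
defined by prescribing some of the entries is identified with a power of
$O$ through the remaining entries. It is equipped with the Haar
probability measure, denoted by $\vol$. A smooth measure on $\g(F)$ is a
locally constant function times a Haar measure.

\begin{theorem}[Krull, see {\cite[Chapters 10 and 13]{Eis}}]
\label{thm:krull}
Let $g_1,\dots,g_s$ be regular functions on an irreducible affine variety
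$\bZ$. Then every irreducible component of $V(g_1,\dots,g_s)$ has
dimension at least $\dim\bZ-s$.
\end{theorem}

The next theorem is needed only for Corollary~\ref{cor:irr}.

\begin{theorem}[\cite{LW}]\label{thm:LW}
If $\bZ$ is a geometrically irreducible variety of dimension $d$ over
$\F_\ell$, then $\#\bZ(\F_q)/q^d\to1$ as $q\to\infty$ through the powers
of $\ell$.
\end{theorem}

\section{Proof of Theorem \ref{thm:jets} and Corollary \ref{cor:jets}}
\label{sec:jets}

The assertions are not affected by extending the field. We may therefore
assume that $K$ is algebraically closed, and consider only fibers over
$K$-points.

\begin{notation}
Suppose that the variables $y_1,\dots,y_N$ are given positive integer
weights $w_1,\dots,w_N$. The weight of a monomial $\prod y_i^{e_i}$ is
$\sum e_iw_i$. The \emph{symbol} $\sigma(g)$ of a non-zero polynomial $g$
is the sum of its terms of largest weight.
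\end{notation}

The first lemma is standard.

\begin{lemma}\label{lem:symbol}
For non-zero $g_1,\dots,g_s\in K[y_1,\dots,y_N]$ we have
\[
\dim V(g_1,\dots,g_s)\le\dim V(\sigma(g_1),\dots,\sigma(g_s)).
\]
\end{lemma}

\begin{proof}
Put $z\cdot y:=(z^{w_1}y_1,\dots,z^{w_N}y_N)$. Let $\bZ$ be an
irreducible component of $V(g_1,\dots,g_s)$, and let
$\tilde\bZ\subset\A^N\times\A^1$ be the closure of
$\{(z\cdot y,z)\mid y\in\bZ,\ z\ne0\}$. It is irreducible of dimension
$\dim\bZ+1$, and it contains the origin because the weights are positive.
By Theorem~\ref{thm:krull}, $\tilde\bZ\cap\{z=0\}$ has dimension at least
$\dim\bZ$.

If $\sigma(g_j)$ has weight $e$, then $z^eg_j(z^{-1}\cdot y)$ is a
polynomial in $(y,z)$ that vanishes on $\tilde\bZ$ and equals
$\sigma(g_j)$ at $z=0$. Hence
$\tilde\bZ\cap\{z=0\}\subset V(\sigma(g_1),\dots,\sigma(g_s))$.
\end{proof}

\begin{lemma}[cf.\ \cite{JPS}]\label{lem:anti}
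Give the matrix entry $a_{ij}$ the weight $w_{ij}:=n^2+1-ij$. Then for
$1\le k\le n$,
\[
\sigma(c_k)=\pm d_k,\qquad\text{where}\quad
d_k:=\prod_{i+j=k+1}a_{ij}.
\]
\end{lemma}

\begin{proof}
Up to sign, $c_k$ is the sum of the principal $k\times k$ minors. So its
terms are the distinct monomials $\pm\prod_{r=1}^k a_{s_r,s_{\tau(r)}}$,
where $1\le s_1<\dots<s_k\le n$ and $\tau\in S_k$. Such a term has weight
$k(n^2+1)-\sum_r s_rs_{\tau(r)}$, and
\[
\sum_{r=1}^k s_rs_{\tau(r)}\ \ge\ \sum_{r=1}^k r\,\tau(r)\ \ge\
\sum_{r=1}^k r(k+1-r).
\]
The first inequality is strict unless $s_r=r$ for all $r$. The second is
the rearrangement inequality, and is strict unless $\tau(r)=k+1-r$ for
all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Let $R:=K[t]/t^{m+1}$, let $f=x^n+\sum_k f_kx^{n-k}\in\fc(R)$, and let
$\bX$ be the fiber of $\J_m(p)$ over $f$. Write the entries of a matrix
$A\in\g(R)$ as $a_{ij}=\sum_{r=0}^m a_{ij}^{(r)}t^r$. In the affine space
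with the $(m+1)n^2$ coordinates $a_{ij}^{(r)}$, the scheme $\bX$ is cut
out by the $(m+1)n$ polynomials
\[
g_{k,r}:=\text{the coefficient of $t^r$ in }c_k(A)-f_k
\qquad(1\le k\le n,\ 0\le r\le m).
\]
It contains the companion matrix of $f$. By Theorem~\ref{thm:krull}, each
of its components has dimension at least $(m+1)(n^2-n)$.

For the opposite inequality, give $a_{ij}^{(r)}$ the weight $w_{ij}$,
regardless of $r$. The coefficient of $t^r$ in a non-constant monomial in
the $a_{ij}$ is then a non-zero polynomial, all of whose terms have the
weight of that monomial. The coefficients of $f_k$ have weight $0$. So,
by Lemma~\ref{lem:anti}, $\sigma(g_{k,r})$ is the coefficient of $t^r$ in
$\pm d_k(A)$. Lemma~\ref{lem:symbol} now gives
\begin{equation}\label{eq:degenerate}
\dim\bX\le\dim\{A\in\g(R)\mid d_1(A)=\dots=d_n(A)=0\}.
\end{equation}
The set $\{u\in R^k\mid u_1\cdots u_k=0\}$ is the union of the subspaces
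\[
t^{e_1}R\times\dots\times t^{e_k}R,
\qquad e_i\ge0,\quad e_1+\dots+e_k=m+1,
\]
each of codimension $m+1$. Since $d_1,\dots,d_n$ involve disjoint sets of
entries, the set on the right of \eqref{eq:degenerate} is a finite union
of subspaces of codimension $(m+1)n$. Hence $\dim\bX\le(m+1)(n^2-n)$.

Finally, $\J_m(\bN)$ is the fiber over $f=x^n$, and the case $m=0$ gives
$\dim\bN=n^2-n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jets}]
For $f\in\fc(K)$, the scheme $\J_m(p^{-1}(f))$ is the fiber of $\J_m(p)$
over the constant jet $f$, so its dimension is $(m+1)(n^2-n)$. Each fiber
of $\J_m(\g_i)\to\J_m(\fc)\cong\A^{(m+1)n}$ is the $i$-th power of a
fiber of $\J_m(p)$, so $\dim\J_m(\g_i)=(m+1)(n+i(n^2-n))$. In both cases
the dimension is $m+1$ times its value at $m=0$.
\end{proof}

\section{Hessenberg matrices and a formula for the density}
\label{sec:density}

\begin{notation}
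Let $v=(v_1,\dots,v_{n-1})\in\Z_{\ge0}^{n-1}$.
\begin{itemize}
\item $\cH_v$ is the set of matrices $H=(h_{ij})\in\g(O)$ with $h_{ij}=0$
  for $i>j+1$ and $h_{k+1,k}=\varpi^{v_k}$ for $1\le k\le n-1$. Its
  probability measure is denoted by $\mu_v$.
\item For $H\in\cH_v$, we denote by $H_k$ the upper left $k\times k$
  corner of $H$. We write $H=(H',y)$, where $H'$ consists of the first
  $n-1$ columns and $y\in O^n$ is the last one.
\item For $f\in\fc(O)$, we denote by $E_v(f)$ the set of those $H'$ for
  which $p(H',y)=f$ has a solution $y\in O^n$.
\end{itemize}
\end{notation}

The goal of this section is the following formula.

\begin{proposition}\label{prop:density}
The measure $p_*(\mu^\g)$, which is supported on $\fc(O)$, has the
density
\[
\rho(f)=\prod_{k=1}^{n-1}(1-q^{-k})\cdot
\sum_{v\in\Z_{\ge0}^{n-1}}\vol(E_v(f)).
\]
\end{proposition}

We first pass from arbitrary matrices to Hessenberg matrices.

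\begin{lemma}\label{lem:hess}
We have
\[
p_*(\mu^\g)=\sum_{v\in\Z_{\ge0}^{n-1}}
\Big(\prod_{k=1}^{n-1}(1-q^{-k})q^{-kv_k}\Big)p_*(\mu_v).
\]
\end{lemma}

\begin{proof}
We reduce the rows one at a time, from the bottom. Let
$X(v_k,\dots,v_{n-1})$ be the set of matrices in $\g(O)$ whose $(j+1)$-st
row begins with $(0,\dots,0,\varpi^{v_j})\in O^j$ for each
$k\le j\le n-1$. Let $\nu(v_k,\dots,v_{n-1})$ be the pushforward under
$p$ of its probability measure. The empty list gives $p_*(\mu^\g)$, and
the full list gives $p_*(\mu_v)$. So it suffices to prove that, for
$1\le k\le n-1$,
\begin{equation}\label{eq:step}
\nu(v_{k+1},\dots,v_{n-1})
=\sum_{v_k\ge0}(1-q^{-k})q^{-kv_k}\,\nu(v_k,\dots,v_{n-1}).
\end{equation}

In blocks of sizes $k$ and $n-k$, an element of
$X(v_{k+1},\dots,v_{n-1})$ has the form
\[
\begin{pmatrix}B&C\\U&D\end{pmatrix},
\]
where $U$ has first row $u\in O^k$ and all its other rows are zero. The
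entries of $B$, $C$ and $u$ are free.

Fix $u\ne0$, and let $v_k$ be the least valuation of its entries. Choose
$g\in\GL_k(O)$ with $ug=(0,\dots,0,\varpi^{v_k})$. Conjugation by
$\diag(g,1_{n-k})$ acts by
\[
(B,C,u,D)\mapsto(g^{-1}Bg,\ g^{-1}C,\ ug,\ D).
\]
This is a measure-preserving bijection from the matrices with the given
$u$ onto $X(v_k,\dots,v_{n-1})$, and it does not change $p$. The vectors
$u$ with a given $v_k$ form a set of volume $(1-q^{-k})q^{-kv_k}$.
Integrating over $u$ gives \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $H=(H',y)\in\cH_v$. Put $P_0:=1$ and $P_j:=\det(x-H_j)$ for
$1\le j\le n-1$. These polynomials depend only on $H'$. Expanding
$\det(x-H)$ along the last column gives
\[
p(H',y)=xP_{n-1}-\sum_{j=1}^n y_j\,\varpi^{v_j+\dots+v_{n-1}}P_{j-1},
\]
where the exponent is $0$ for $j=n$. As $P_{j-1}$ is monic of degree
$j-1$, the map $y\mapsto p(H',y)$ is affine, with a triangular linear
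part of determinant $\pm\varpi^{\sum kv_k}$. It therefore takes the
probability measure on $O^n$ to $q^{\sum kv_k}$ times the restriction of
$\mu^\fc$ to $p(H',O^n)$.

By definition, $f\in p(H',O^n)$ if and only if $H'\in E_v(f)$.
Integrating over $H'$, we see that $p_*(\mu_v)$ has the density
$f\mapsto q^{\sum kv_k}\vol(E_v(f))$. Substituting this into
Lemma~\ref{lem:hess} gives the formula.
\end{proof}

\begin{remark}
For $n=2$ the formula reads $\rho(f)=(1-q^{-1})\int_O(1+\val f(z))\,dz$.
This agrees with the integral obtained for the subregular slice in
\cite[\S13]{AGKS}.
\end{remark}

\section{Proof of Theorem \ref{thm:bounded} and Corollary \ref{cor:irr}}
\label{sec:bounded}

\begin{lemma}\label{lem:CH}
For all $f\in\fc(O)$, $v\in\Z_{\ge0}^{n-1}$ and $1\le k\le n-1$,
\[
\vol(E_v(f))\le n\,q^{-\lceil v_k/n\rceil}.
\]
\end{lemma}

\begin{proof}
Let $H=(H',y)\in\cH_v$ satisfy $p(H)=f$. By the Cayley--Hamilton theorem,
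$f(H)=0$. Modulo $\varpi^{v_k}$, the matrix $H$ is block upper triangular
with first block $H_k$. Hence
\begin{equation}\label{eq:CH}
f(H_k)\equiv0\pmod{\varpi^{v_k}}.
\end{equation}
Since $k<n$, this is a condition on $H'$ alone, and it holds on $E_v(f)$.

Fix all the entries of $H'$ except $z:=h_{11}$. Then $H_k$ is
$z\cdot\diag(1,0,\dots,0)$ plus a constant matrix, so the $(1,1)$ entry
of $H_k^d$ is a monic polynomial of degree $d$ in $z$. The $(1,1)$ entry
of $f(H_k)$ is thus of the form $\prod_{i=1}^n(z-\lambda_i)$ with
$\lambda_i\in\bar F$, and \eqref{eq:CH} forces
$\val(z-\lambda_i)\ge v_k/n$ for some $i$.

Two elements of $O$ that satisfy this inequality for the same $i$ are
congruent modulo $\varpi^{\lceil v_k/n\rceil}$. So $z$ is confined to at
most $n$ cosets of $\varpi^{\lceil v_k/n\rceil}O$. Integrating over the
other entries proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
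We group the terms in Proposition~\ref{prop:density} according to
$s:=\max_k\lceil v_k/n\rceil$. The term $v=0$ is at most $1$. For each
$s\ge1$ there are at most $(ns+1)^{n-1}$ terms, and by Lemma~\ref{lem:CH}
each of them is at most $nq^{-s}$. Since $q\ge2$, we get
\[
\rho(f)\le1+n\sum_{s\ge1}(ns+1)^{n-1}q^{-s}\le1+\frac{M_n}{q},
\qquad
M_n:=n\sum_{s\ge1}(ns+1)^{n-1}2^{1-s}<\infty .
\]

Now let $\mu$ be a smooth compactly supported measure. For a suitable
$\lambda\in F^\times$, the measure $|\mu|$ is at most a constant times
the image of $\mu^\g$ under $A\mapsto\lambda A$. Since
$c_k(\lambda A)=\lambda^kc_k(A)$, the map $p$ intertwines this dilation
with a linear automorphism of $\fc(F)\cong F^n$. Hence $|p_*(\mu)|$ is at
most a constant times $\mu^\fc$. Its support is compact because $p$ is
continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irr}]
The scheme $\J_m(\bN)$ is defined over the prime field. So we may assume
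that $K=\F_\ell$ is a finite field over which all of its geometric
components are defined. Let $r$ be the number of these components. By
Theorem~\ref{thm:jets}, $r\ge1$ and each component has dimension
$d:=(m+1)(n^2-n)$. Their pairwise intersections have smaller dimension,
so Theorem~\ref{thm:LW} gives $\#\J_m(\bN)(\F_q)/q^d\to r$.

On the other hand, Theorem~\ref{thm:bounded} for $F=\F_q((t))$ gives
\[
\#\J_m(\bN)(\F_q)
=q^{(m+1)n^2}\mu^\g\big(\{A\mid p(A)\equiv x^n \bmod t^{m+1}\}\big)
\le\Big(1+\frac{M_n}{q}\Big)q^d .
\]
Letting $q\to\infty$, we obtain $r=1$.
\end{proof}

\end{document}
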